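\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathcal D}
\newcommand{\DD}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Zrad}{Z_{\mathrm{rad}}}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\begin{center}
{\LARGE\bfseries The Brown--Shields Conjecture: Two Estimates for
Integral Means and an Explicit Counterexample\par}
\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the theorem of Chen, Fang, and Guo that
an outer function in the Dirichlet space can fail to be cyclic although
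its radial zeros form a set of logarithmic capacity zero. The proof
compares the quadratic means of an analytic function on two concentric
circles. A first estimate places an outer function with smooth squared
modulus in the Dirichlet space. A second controls a function on a
boundary set by its values on a small, evenly spread subset. Each takes
a few lines. Together they replace Carleson's formula, division by inner
factors, and the existence theorem for smooth outer functions, on which
Malman's recent proof depends. The counterexample is explicit, and it is
also noncyclic in every Dirichlet-type space \(\D_\alpha\) with
\(0<\alpha\le1\).
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Cyclic functions and their radial zeros}

Throughout, \(\DD\) is the open unit disk, \(\T\) is the unit circle,
and \(m\) is Lebesgue measure on \(\T\) with total mass one. An analytic
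function \(g(z)=\sum_{n\ge0}a_nz^n\) on \(\DD\) has Hardy norm,
Dirichlet integral, and Dirichlet norm given by
\[
 \|g\|_{H^2}^2=\sum_{n\ge0}|a_n|^2,\qquad
 D(g)=\sum_{n\ge1}n|a_n|^2,\qquad
 \|g\|_{\D}^2=\|g\|_{H^2}^2+D(g).
\]
Finiteness of the two norms defines the spaces \(H^2\) and \(\D\). We
denote by \(g^*\) the boundary function of \(g\in H^2\). For \(f\in\D\),
let \([f]\) be the closure in \(\D\) of the polynomial multiples of
\(f\). The function is \emph{cyclic} when \([f]=\D\).

A compact set \(E\subset\T\) has \emph{logarithmic capacity zero}, or is
\emph{polar}, when
\begin{equation}\label{eq:polar}
 \iint\log\frac{2}{|\zeta-\eta|}\,d\mu(\zeta)\,d\mu(\eta)=\infty
\end{equation}
for every probability measure \(\mu\) on \(E\). We need the definition
only for compact sets. Brown and Shields showed that a cyclic function
is outer and that its radial zero set
\[
 \Zrad(f)=\{\zeta\in\T: f(r\zeta)\to0\text{ as }r\uparrow1\}
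\]
has logarithmic capacity zero. Their conjecture is the converse
\cite[Question~12]{BS84}.

\subsection{The counterexample and its weighted version}

Chen, Fang, and Guo disproved the conjecture
\cite[Theorem~1.1]{CFG26}. Our purpose is to derive their theorem from
Parseval's identity and the basic properties of the Poisson integral.

\begin{theorem}\label{thm:main}
Some outer function \(f\in\D\) has a radial zero set of logarithmic
capacity zero and satisfies \([f]\ne\D\).
\end{theorem}

\textbf{Explicit form.}
The set \(\Zrad(f)\) is the Cantor set defined in \eqref{eq:sets}. On
each complementary arc, parametrized by \(a<x<b\), the boundary modulus
is \(|f^*(e^{2\pi ix})|=(x-a)(b-x)\). Every polynomial \(p\) satisfies
\(\|1-pf\|_{\D}^2\ge4/5\).

\textbf{Weighted spaces.}
Let \(\D_\alpha\) be the space with squared norm
\(\sum_{n\ge0}(n+1)^\alpha|a_n|^2\). Corollary~\ref{cor:weighted} shows
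that the same \(f\) is noncyclic in \(\D_\alpha\) for all
\(0<\alpha\le1\). This settles in the negative the weighted form of the
question, studied by El-Fallah, Kellay, and Ransford \cite{EKR10}.

\subsection{Earlier results and the sources of the method}

The conjecture holds under further restrictions on the set of boundary
points where \(\liminf|f|=0\). By work of Hedenmalm and Shields
\cite{HS90} and of Richter and Sundberg \cite{RS94}, an outer
\(f\in\D\) is cyclic if this set is countable. El-Fallah, Kellay, and
Ransford \cite{EKR09} allow certain uncountable sets whose
\(t\)-neighborhoods have measure at most a positive power of \(t\).

Chen, Fang, and Guo \cite{CFG26} obtain their example as a limit of
extremal functions of invariant subspaces, using two approximation
theorems and a nested-ball argument. Those theorems, and the resulting
density of counterexamples among noncyclic outer extremal functions, are
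of independent interest. We neither use nor reprove them.

The closest work is the much shorter proof in Malman's note
\cite{Mal26}. Modifying a construction in \cite[Section~11.3]{CFG26}, he
builds a polar Cantor set by alternately shrinking and subdividing arcs.
He compares averages of \(|g^*|^2\) on consecutive generations and
iterates to reach \(\|g\|_{H^2}^2\le C\,D(g)\) for functions that decay
near the set. We follow this plan, including its exponential relation
between the two scales, and the credit for it belongs to \cite{Mal26}.

The simplification lies in the analysis that carries out the plan.
Malman estimates a double integral involving \(|g^*|^2\) and
\(\log|g^*|\), and then appeals to three theorems:
\begin{enumerate}
\item Carleson's formula for the Dirichlet integral of an outer function
\cite{Car60};
\item the fact that dividing by an inner factor does not increase the
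Dirichlet integral \cite[Corollary~7.6.3]{Primer};
\item the existence of a H\"older continuous outer function in \(\D\)
with a prescribed Carleson zero set \cite[Theorem~4.4.3]{Primer}.
\end{enumerate}
Here Lemma~\ref{lem:B} replaces the double-integral estimate together
with the first two theorems, and Lemma~\ref{lem:A} replaces the third.
No theorem about the Dirichlet space is used. For that reason the
argument passes directly to \(\D_\alpha\).

Both lemmas have classical antecedents. The auxiliary outer function in
Lemma~\ref{lem:B} is the quenching function of Carleman and of Goluzin
and Krylov \cite{GK33}. Havin and J\"oricke use harmonic measure in a
similar way to prove the Logvinenko--Sereda theorem \cite{HJ94}. The
convexity step in Lemma~\ref{lem:A} amounts to an easy one-sided version
of Carleson's formula. Prescribing a modulus on each complementary arc
goes back to Carleson \cite{Car52}. Aleman \cite{Ale92} and Dyakonov
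\cite{Dya98} measure smoothness by the difference between the Poisson
integral of \(|g^*|^2\) and \(|g|^2\); our basic quantity is the
circular mean of that difference.

\subsection{Outline of the argument}

Section~\ref{sec:means} proves the two estimates,
Section~\ref{sec:set} defines the Cantor set and the boundary modulus,
and Section~\ref{sec:final} combines them.

The construction rests on the following balance. Cut a set \(A\) into
arcs of measure \(1/N\), keep the fraction \(1/T\) of each, and call the
result \(B\). Lemma~\ref{lem:B} gives
\[
 \int_A|g^*|^2\,dm\le\frac8N\,D(g)+2^{O(T)}\int_B|g^*|^2\,dm .
\]
To offset the last coefficient, we make \(|f^*|\) exponentially small in
\(T\) on \(B\). Since \(m(B)=m(A)/T\), the contribution to
\(\int\log(1/|f^*|)\,dm\) does not grow with \(T\). Nor does the
coefficient of \(D(g)\). We may therefore take \(T\) large enough at
each step to make the limiting set polar.

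\section{Integral means and outer functions}\label{sec:means}

We express the Dirichlet integral through the loss of quadratic mean
between \(\T\) and a smaller circle. An upper bound for this loss will
put \(f\) in \(\D\). A lower bound will keep its multiples away from
\(1\).

\subsection{Poisson integrals and the difference of two means}

For \(u\in L^1(m)\) and \(0<r<1\), write
\[
 P_ru(\zeta)=\int_\T\frac{1-r^2}{|\eta-r\zeta|^2}\,u(\eta)\,dm(\eta).
\]
The kernel is positive, symmetric in \(\zeta\) and \(\eta\), and has
integral one. The operator \(P_r\) multiplies the Fourier coefficient
\(\widehat u(n)\) by \(r^{|n|}\). As \(r\uparrow1\), we have
\(P_ru\to u\) almost everywhere and at each point of continuity of
\(u\). Put \(g_r(\zeta)=g(r\zeta)\). If \(w\ge0\) is bounded and
\(\log w\in L^1(m)\), then
\[
 F(z)=\exp\left(\frac12\int_\T\frac{\eta+z}{\eta-z}\,
       \log w(\eta)\,dm(\eta)\right)
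\]
is the \emph{outer function with squared modulus \(w\)}. It is bounded
and satisfies
\begin{equation}\label{eq:outer}
 |F_r|^2=\exp(P_r\log w),\qquad |F^*|^2=w\quad\text{a.e.}
\end{equation}
These facts and Parseval's identity in \(H^2\) can be found in
\cite[Chapters~1--3]{Dur70}.

With \(\|\cdot\|_2\) the norm of \(L^2(m)\), define for
\(g=\sum a_nz^n\in H^2\)
\begin{equation}\label{eq:Delta}
 \Delta_r(g)=\|g^*\|_2^2-\|g_r\|_2^2
            =\sum_{n\ge1}(1-r^{2n})|a_n|^2\ \ge0 .
\end{equation}
The quotient \((1-r^{2n})/(1-r)\) increases to \(2n\) as \(r\uparrow1\).
Hence, whether or not \(D(g)\) is finite,
\begin{equation}\label{eq:sup}
 2D(g)=\sup_{0<r<1}\frac{\Delta_r(g)}{1-r}.
\end{equation}

\subsection{Outer functions with smooth squared modulus}

The symmetry of \(P_r\) lets us move it from the singular function
\(\log w\) to the smooth function \(w\).

\begin{lemma}[Membership in the Dirichlet space]\label{lem:A}
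Let \(w\ge0\) be continuous on \(\T\), with \(\log w\in L^1(m)\) and
\(C_w=\sum_{n\in\mathbb Z}|n|\,|\widehat w(n)|<\infty\). Then the outer
function \(f\) with squared modulus \(w\) belongs to \(\D\).
\end{lemma}

\begin{proof}
Put \(u=\log w\). By \eqref{eq:outer}, the inequality
\(e^a-e^b\le e^a(a-b)\), and Fubini's theorem,
\[
 \Delta_r(f)=\int_\T\bigl(e^u-e^{P_ru}\bigr)\,dm
 \le\int_\T w\,(u-P_ru)\,dm
 =\int_\T(w-P_rw)\,u\,dm .
\]
Moreover,
\(|w-P_rw|\le\sum_n(1-r^{|n|})|\widehat w(n)|\le(1-r)C_w\). Thus
\eqref{eq:sup} gives \(2D(f)\le C_w\|u\|_{L^1(m)}\).
\end{proof}

\subsection{Control from an evenly spread subset}

For the lower bound we apply \(\Delta_r\ge0\) to the product of \(g\)
and an outer function that is large on the subset.

\begin{lemma}[Comparison of two boundary sets]\label{lem:B}
Let \(A,B\subset\T\) be measurable, let \(0<r<1\) and \(t>0\), and
suppose that \(P_r\one_B\ge1/t\) on \(A\). Then every \(g\in H^2\)
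satisfies
\[
 \int_A|g^*|^2\,dm\le4\Delta_r(g)+2^{t+1}\int_B|g^*|^2\,dm .
\]
\end{lemma}

\begin{proof}
Let \(F\) be the outer function whose squared modulus is \(2^t\) on
\(B\) and \(1\) elsewhere. By \eqref{eq:outer},
\(|F_r|^2=2^{tP_r\one_B}\ge1+\one_A\). Since \(\Delta_r(Fg)\ge0\),
\[
 \|g_r\|_2^2+\int_A|g_r|^2\,dm
 \le\|F_rg_r\|_2^2\le\|F^*g^*\|_2^2
 \le\|g^*\|_2^2+2^t\int_B|g^*|^2\,dm .
\]
Thus \(\int_A|g_r|^2\,dm\le\Delta_r(g)+2^t\int_B|g^*|^2\,dm\). We also
have \(\|g^*-g_r\|_2^2\le\Delta_r(g)\), because
\((1-r^n)^2\le1-r^{2n}\). Now integrate
\(|g^*|^2\le2|g_r|^2+2|g^*-g_r|^2\) over \(A\).
\end{proof}

\section{A polar Cantor set and a weight vanishing on it}\label{sec:set}

We next choose the sets for Lemma~\ref{lem:B} and the weight for
Lemma~\ref{lem:A}. Identify \(\T\) with \(\mathbb R/\mathbb Z\) through
\(x\mapsto e^{2\pi ix}\), so that \(m\) becomes length.

\subsection{Cells and gaps}

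Define powers of two by
\begin{equation}\label{eq:scales}
 N_1=64,\qquad T_k=2^{kN_k},\qquad N_{k+1}=2^{60kT_k}\qquad(k\ge1),
\end{equation}
and compact sets by
\begin{equation}\label{eq:sets}
 E_1=\T,\qquad
 E_{k+1}=\Bigl\{x\in E_k:\dist(N_kx,\mathbb Z)\le\frac1{2T_k}\Bigr\},
 \qquad E=\bigcap_{k\ge1}E_k .
\end{equation}
Call the intervals \([j/N_k,(j+1)/N_k]\), \(j\in\mathbb Z\), the
\emph{\(k\)-cells}. From a \(k\)-cell in \(E_k\), the next step keeps
two end intervals of length \(1/(2T_kN_k)\). These are unions of
\((k+1)\)-cells, since \(2T_kN_k\) divides \(N_{k+1}\). By induction,
each \(E_k\) is a union of \(k\)-cells, and
\begin{equation}\label{eq:measure}
 m(E_{k+1})=m(E_k)/T_k\le2^{-k}.
\end{equation}
The open interval removed from such a \(k\)-cell is a \emph{gap of
generation \(k\)}. Its length lies between \(1/(2N_k)\) and \(1/N_k\).
The gaps of all generations partition \(\T\setminus E\).

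\begin{lemma}[Capacity zero]\label{lem:polar}
The set \(E\) is polar.
\end{lemma}

\begin{proof}
By \eqref{eq:sets}, \(E\) is covered by \(N_k\) disjoint arcs \(J\) of
Euclidean diameter at most \(2\pi/(T_kN_k)\le2/T_k\). Let \(\mu\) be a
probability measure on \(E\). The integrand in \eqref{eq:polar} is
nonnegative, so by Cauchy--Schwarz the integral is at least
\[
 \sum_J\mu(J)^2\log T_k\ge\frac{\log T_k}{N_k}=k\log2 .
\]
This holds for every \(k\).
\end{proof}

\subsection{The boundary weight}

Set
\begin{equation}\label{eq:w}
 w=0\ \text{ on }E,\qquad
 w(x)=(x-a)^2(b-x)^2\ \text{ on each gap }(a,b).
\end{equation}
The gap lengths tend to zero, so \(w\) is continuous. Only gaps of
generation at least \(k\) meet \(E_k\), and therefore
\begin{equation}\label{eq:small}
 0\le w\le1/N_k\quad\text{on }E_k .
\end{equation}

\begin{lemma}[Smoothness and logarithmic integrability]\label{lem:weight}
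The weight \(w\) satisfies \(C_w<\infty\) and \(\log w\in L^1(m)\).
\end{lemma}

\begin{proof}
Let \(v=w''\) on the gaps and \(v=0\) on \(E\); then \(|v|\le2\). The
polynomial in \eqref{eq:w} has double zeros at \(a\) and \(b\). Two
integrations by parts on each gap therefore give
\(\widehat v(n)=-(2\pi n)^2\widehat w(n)\). Hence
\(C_w\le\sum_{n\ne0}|\widehat v(n)|/|n|\), which is finite by
Cauchy--Schwarz and Parseval's identity.

On a gap of generation \(k\) and length \(\ell\), the mean of
\(|\log w|\) is \(4\log(e/\ell)\le4\log(2eN_k)\le8\log N_k\). These gaps
lie in \(E_k\), and \(m(E)=0\). Thus
\[
 \int_\T|\log w|\,dm\le8\sum_{k\ge1}m(E_k)\log N_k .
\]
The series converges, because \eqref{eq:scales} and \eqref{eq:measure}
give \(m(E_{k+1})\log N_{k+1}\le60k\,m(E_k)\le60k\,2^{1-k}\).
\end{proof}

\section{Completing the counterexample}\label{sec:final}

Let \(f\) be the outer function whose squared modulus is the weight
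\eqref{eq:w}. To prove that it is noncyclic, we apply Lemma~\ref{lem:B}
to consecutive sets \(E_k\) and take a supremum over \(k\).

\subsection{The radial zeros and the distance from 1}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:A} and~\ref{lem:weight} give \(f\in\D\).

\emph{The radial zeros.}
At a point \(\zeta\) of a gap, \(\log w\) is continuous, so
\eqref{eq:outer} gives \(|f(r\zeta)|^2\to w(\zeta)>0\). At a point
\(\zeta\in E\), Jensen's inequality gives
\(|f(r\zeta)|^2\le P_rw(\zeta)\to0\). Hence \(\Zrad(f)=E\), which is
polar by Lemma~\ref{lem:polar}.

\emph{Consecutive generations.}
Put \(r_k=1-1/N_k\). If \(\zeta,\eta\in\T\) lie in the same \(k\)-cell,
then \(|\eta-r_k\zeta|\le(2\pi+1)/N_k\), so
\[
 \frac{1-r_k^2}{|\eta-r_k\zeta|^2}\ge\frac{N_k}{(2\pi+1)^2}
 \ge\frac{N_k}{54}.
\]
Every \(k\)-cell in \(E_k\) meets \(E_{k+1}\) in a set of measure
\(1/(T_kN_k)\). Therefore \(P_{r_k}\one_{E_{k+1}}\ge1/(54T_k)\) on
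\(E_k\), and Lemma~\ref{lem:B} yields
\begin{equation}\label{eq:step}
 \int_{E_k}|g^*|^2\,dm
 \le4\Delta_{r_k}(g)+2^{54T_k+1}\int_{E_{k+1}}|g^*|^2\,dm
 \qquad(g\in H^2).
\end{equation}

\emph{Noncyclicity.}
Take \(g=pf\) with \(p\) a polynomial, and set
\[
 S=\sup_{k\ge1}\,N_k\int_{E_k}|g^*|^2\,dm .
\]
By \eqref{eq:small}, \(S\le\max_\T|p|^2<\infty\). Multiply
\eqref{eq:step} by \(N_k\). We have \(N_k\Delta_{r_k}(g)\le2D(g)\) by
\eqref{eq:sup}, and
\(N_k2^{54T_k+1}\le2^{55T_k+1}\le N_{k+1}/2\) by \eqref{eq:scales}.
Consequently
\[
 S\le8D(g)+\tfrac12S,\qquad\text{that is,}\qquad S\le16D(g).
\]
With \(s=\|g\|_{H^2}\), the term \(k=1\) of the supremum is \(64s^2\).
Thus \(D(g)\ge4s^2\), and
\[
 \|1-pf\|_{\D}^2=\|1-g\|_{H^2}^2+D(g)\ge(1-s)^2+4s^2\ge\frac45 .
\]
Since \(p\) was arbitrary, \(1\notin[f]\).
\end{proof}

\subsection{Noncyclicity in the weighted spaces}

Inequality \eqref{eq:step} holds throughout \(H^2\), so it can also be
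used with a weaker norm.

\begin{corollary}[All positive exponents]\label{cor:weighted}
The function \(f\) is noncyclic in \(\D_\alpha\) for every
\(0<\alpha\le1\).
\end{corollary}

\begin{proof}
For \(g=pf=\sum a_nz^n\), put
\(D_\alpha(g)=\sum_{n\ge1}n^\alpha|a_n|^2\). From
\(1-r_k^{2n}\le\min\{1,2n/N_k\}\le2(n/N_k)^\alpha\) we obtain
\(N_k^\alpha\Delta_{r_k}(g)\le2D_\alpha(g)\). Fix an integer
\(k_0\ge1/\alpha\). For \(k\ge k_0\), we have
\(N_{k+1}^\alpha\ge2^{60T_k}\), and hence
\(N_k^\alpha2^{54T_k+1}\le N_{k+1}^\alpha/2\). The quantity
\[
 S_\alpha=\sup_{k\ge k_0}N_k^\alpha\int_{E_k}|g^*|^2\,dm
\]
is finite by \eqref{eq:small}, and \eqref{eq:step} gives
\(S_\alpha\le8D_\alpha(g)+S_\alpha/2\). It follows that
\[
 \int_{E_{k_0}}|pf^*|^2\,dm\le16D_\alpha(pf).
\]
If polynomial multiples of \(f\) converged to \(1\) in \(\D_\alpha\),
the left side would tend to \(m(E_{k_0})>0\) and the right side to zero.
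\end{proof}

Infinite logarithmic energy implies infinite Riesz energy of every
positive order. Thus \(E\) also has capacity zero in the sense attached
to each \(\D_\alpha\), and \(f\) is a counterexample in all these spaces
at once.

\section*{Notation}
\addcontentsline{toc}{section}{Notation}

\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Definition\\
\midrule
\(\Delta_r(g)\) & Difference of two quadratic means & \eqref{eq:Delta}\\
\(1/N_k,\ 1/T_k\) & Cell length and fraction kept at step \(k\) & \eqref{eq:scales}\\
\(E_k,\ E\) & Stages of the construction and their intersection & \eqref{eq:sets}\\
\(w\) & Squared boundary modulus of the counterexample & \eqref{eq:w}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
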